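# The exact order of decay in linear progress on hyperbolic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sunderland proved that a non-elementary random walk with exponential tail on a hyperbolic space makes linear progress with exponential decay. Gouëzel removed the moment condition and reached every speed below the drift $\ell$. We determine the decay up to a bounded factor. For every non-elementary, non-arithmetic walk, with no moment condition,
$$\mathbb P\big(d(o,w_no)\le rn\big)\asymp n^{-1/2}e^{-nI(r)}$$
for all $r$ in a nonempty interval $(r_-,\ell)$. When all exponential moments are finite, we find the largest such interval. We also show that $I'$ is locally bi-Lipschitz there, and that $I$ need not be $C^{2,\alpha}$ on any interval.

## 1. Introduction

Let $X$ be a $\delta$-hyperbolic metric space ($\delta>0$) with base point $o$. It need not be proper, geodesic or separable. For isometries $g,h$ put
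$$|g|=d(o,go),\qquad (g|h)=\tfrac12\big(|g|+|h|-|g^{-1}h|\big).$$
Hyperbolicity gives $(g|h)\ge\min\{(g|k),(k|h)\}-\delta$.

Let $\mu$ be a countably supported probability measure on $\mathrm{Isom}(X)$. We assume that $\mu$ is *non-elementary*: the semigroup generated by its support contains two loxodromics with disjoint fixed point sets. Let $w_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$. The drift is $\ell=\lim \mathbb E|w_n|/n\in(0,\infty]$.

We call $\mu$ *non-arithmetic* if, for some $n$, the support of $\mu^{*n}$ contains two elements with different stable translation lengths. In the arithmetic case $|w_n|/n\to\ell$ uniformly over all trajectories, so there is nothing to estimate (see [BMSS, §1]).

Define
$$Z_n(s)=\mathbb Ee^{s|w_n|},\qquad \Lambda(s)=\lim\tfrac1n\log Z_n(s),\qquad I(r)=\sup_s\,(sr-\Lambda(s)),$$
$$s_+=\sup\{s:Z_1(s)<\infty\}\in[0,\infty],\qquad s_c=\inf\{s:\Lambda(s)>\inf\Lambda\}\in[-\infty,0).$$

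### 1.1 Known results

* Sunderland [S] proved $\mathbb P(|w_n|\le n/C)\le Ce^{-n/C}$ for some $C$, assuming $s_+>0$.
* Under the same assumption, Boulanger, Mathieu, Sert and Sisto [BMSS] proved a large deviation principle with a convex rate function vanishing only at $\ell$. They asked whether it is strictly convex, and whether it is analytic (their Question C.1).
* Gouëzel [G] proved that $\mathbb P(|w_n|\le rn)$ decays exponentially for every $r<\ell$, with no moment condition.
* Aoun, Mathieu and Sert [AMS] found the second-order expansion of the rate function at the point $\ell$, when $s_+>0$.
* Corso [C] recently obtained strict convexity results for such rate functions. I have seen only part of that preprint, and I claim no priority for qualitative statements about strict convexity or differentiability.

To my knowledge, in this generality $\mathbb P(|w_n|\le rn)$ had been determined only up to a factor $e^{o(n)}$. Estimates with the Bahadur–Rao prefactor $n^{-1/2}$ are known in settings where a transfer operator has a spectral gap, such as random matrix products with exponential moments [XGL].

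### 1.2 New results

We write $x\asymp y$ if $x/y$ is bounded above and below by positive constants.

**Theorem 1.** *Let $\mu$ be non-elementary and non-arithmetic. There is $s_-\in[-\infty,0)$, with $s_-=s_c$ if $s_+=\infty$, such that the following hold.*

**(a)** *$\Lambda$ is differentiable on $J=(s_-,s_+)$, and $\Lambda'$ is an increasing, locally bi-Lipschitz map of $J$ onto an interval $(r_-,r_+)$. Its inverse is $I'$. We have $r_-<\ell\le r_+$, and $\ell<r_+$ if $s_+>0$.*

**(b)** *For each compact $\mathcal K\subset(r_-,r_+)$ there is $A$ such that, uniformly in $r\in\mathcal K$ and all large $n$,*
$$\mathbb P\big(\,\big||w_n|-rn\big|\le A\big)\asymp \frac{e^{-nI(r)}}{\sqrt n},$$
$$\mathbb P(|w_n|\le rn)\asymp \frac{e^{-nI(r)}}{1+|I'(r)|\sqrt n}\quad(r\le\ell),\qquad
\mathbb P(|w_n|\ge rn)\asymp \frac{e^{-nI(r)}}{1+|I'(r)|\sqrt n}\quad(r\ge\ell).$$

*In particular, with no moment assumption, $I(r)>0$ and*
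$$\mathbb P(|w_n|\le rn)\asymp n^{-1/2}e^{-nI(r)}\qquad\text{for every } r\in(r_-,\ell).\tag{1}$$

The next theorem shows that the range and the regularity are sharp.

**Theorem 2.**

**(a)** *In Theorem 1, suppose $s_+=\infty$. Then either $\mathbb P(|w_n|\le rn)=0$ for all $r<r_-$ and $n\geq1$, or $I$ is affine on $[0,r_-]$ and (1) fails for almost every $r\in(0,r_-)$.*

**(b)** *There is a non-elementary, non-arithmetic measure with exponential tail on the free group $F_2$, acting on its Cayley tree, for which $I$ is finite and affine on an interval $[0,r_c]$ with $r_c>0$. The estimate (1) fails almost everywhere on this interval.*

**(c)** *There is an action of $F_2=\langle a,b\rangle$ on a geodesic hyperbolic space such that $\mu=\frac12(\delta_a+\delta_b)$ is non-elementary and non-arithmetic, and $I$ is not $C^{2,\alpha}$ on any subinterval of $(r_-,r_+)$, for any $\alpha>0$.*

Thus both parts of Question C.1 have negative answers in general. I do not determine the best $r_-$ when $s_+<\infty$, nor whether $I$ is always $C^2$ on $(r_-,r_+)$.

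### 1.3 Method and inputs

We factor paths uniquely at cut times (§3) and show that paths without cuts are negligible (§4). This follows the scheme of Ornstein–Zernike theory [IV], with an insertion argument modelled on Kesten's pattern theorem [K]. For surface groups, a renewal structure was built in [HMM].

Distance is additive at cuts only up to bounded errors, and these accumulate. So we need a local limit theorem for *quasimorphisms* under their Gibbs measures, which is proved in §2. On subshifts, the corresponding pressure is known to be $C^1$ [CCCR]. Our variance estimate uses the classical splitting of a walk at its maximum, together with the link between persistence probabilities and expected maxima (compare [AGP]).

We use two results of Gouëzel.

**(G1)** [G, Theorems 1.1 and 1.3] We have $\ell>0$, and $w_no$ converges almost surely to a point $w_\infty\in\partial X$. For $r<\ell$, the probability that $(w_no,w_\infty)_o\le rn$ is exponentially small. By hyperbolicity, it follows that
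$$\mathbb P(|w_n|\le rn)\le \mathbb P\big((w_{n-1}|w_n)\le rn\big)\le Ce^{-\kappa(r) n},\qquad \kappa(r)>0.$$

**(G2)** [G, Lemma 3.7] If $(x_{i-1}^{-1}|x_i)\le C$ and $|x_i|\ge 2C+2\delta+1$ for all $i$, then $|x_0\cdots x_q|\ge\sum_i(|x_i|-2C-2\delta)$.

The sequence $Z_n(s)$ is supermultiplicative for $s\le0$ and submultiplicative for $s\ge0$. Hence $\Lambda$ exists, is convex and nondecreasing, and is finite for $s<s_+$. Also
$$Z_n(s)\le e^{n\Lambda(s)}\qquad(s\le0),\tag{2}$$
so $\Lambda(s)\to0$ as $s\uparrow0$. Jensen's inequality gives $\Lambda(s)\ge s\ell$. By (G1), $\Lambda(s)\le\max\{sr,-\kappa(r)\}$ for $s<0$ and $r<\ell$. Therefore $s_c<0$, and the left derivative of $\Lambda$ at $0$ is $\ell$.

The letters $c,C$ denote positive constants that may change from line to line.

## 2. A local limit theorem for quasimorphisms

Let $\mathcal A$ be a countable alphabet, $\mathcal A^*$ the set of finite words, and $\#u$ the number of letters of $u$. Extend a weight $p:\mathcal A\to(0,\infty)$ multiplicatively to words. Let $F:\mathcal A^*\to\mathbb R^d$ satisfy $F(\emptyset)=0$ and, for some $D\ge1$,
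$$|F(uu')-F(u)-F(u')|\le D.$$
Assume that $F$ is *nondegenerate*: $v\cdot F(u)-t\,\#u$ is unbounded for all $v\ne0$ and $t\in\mathbb R$.

Put $Y_n(\theta)=\sum_{\#u=n}p(u)e^{\theta\cdot F(u)}$, and let $\Theta$ be an open convex set on which $Y_1<\infty$. The sequence $\log Y_n$ is additive up to $D|\theta|$. So there is a convex function $P$ on $\Theta$ with $|\log Y_n(\theta)-nP(\theta)|\le D|\theta|$.

**Theorem 3.** *$P$ is $C^1$. For each $\theta\in\Theta$ there is a stationary process $(\alpha_i)_{i\in\mathbb Z}$ in $\mathcal A$, with law $\nu$, for which the following hold uniformly on compact subsets of $\Theta$. Here $m=\nabla P(\theta)$ and $F_n=F(\alpha_1\cdots\alpha_n)$.*

1. *$\nu(\alpha_1\cdots\alpha_n=u)\asymp p(u)e^{\theta\cdot F(u)-nP(\theta)}$ for $u\in\mathcal A^n$, and $\mathbb E|F_n-nm|^2\le Cn$.*
2. *$P(\theta+\eta)-P(\theta)-\eta\cdot m\asymp|\eta|^2$ for small $\eta$.*
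3. *$\nu(|F_n-y|\le1)\le Cn^{-d/2}(1+|y-nm|^2/n)^{-1}$ for all $y$ and $n\ge1$.*
4. *For some $A_0$, $\nu(|F_n-y|\le A_0)\ge cn^{-d/2}$ whenever $n$ is large and $|y-nm|\le\sqrt n$.*

*Proof.* **Step 0: the measure.** Give $\mathcal A^N$ the probability proportional to $pe^{\theta\cdot F}$. Any given block of $n$ consecutive letters equals $u$ with probability $\asymp p(u)e^{\theta\cdot F(u)-nP(\theta)}$, with constants depending only on $D|\theta|$. Average over the position of the block and take a diagonal limit as $N\to\infty$. By dominated convergence we obtain a stationary law $\nu$ satisfying the first claim in (1) of the theorem.

Consequently, for events $E,E'$ depending on the letters before and after a given position,
$$K^{-1}\nu(E)\nu(E')\le\nu(E\cap E')\le K\nu(E)\nu(E').\tag{QI}$$
The same comparison with the product measure holds for expectations of nonnegative functions.

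Since $\mathbb EF_n$ is additive up to $D$, the limit $m=\lim\mathbb EF_n/n$ exists and $|\mathbb EF_n-nm|\le D$. We identify $m$ with $\nabla P(\theta)$ in Step 3. In the probabilistic estimates we replace $F$ by $F-m\#$, so that $|\mathbb EF_n|\le D$. Write $F_{i,j}=F(\alpha_{i+1}\cdots\alpha_j)$. Fix a unit vector $v$, put $f=v\cdot F$, and define $f_n$ and $f_{i,j}$ accordingly.

The function $f$ is unbounded both above and below. Indeed, suppose $f\le H$. By nondegeneracy, some word $u$ has $f(u)\le-H-2D-1$. If $Y$ of the first $N$ blocks of length $\#u$ equal $u$, then $f_{N\#u}\le H-Y$. The expectation of this tends to $-\infty$ with $N$, a contradiction. The other case is symmetric.

Fix words $u^\pm$ with $\pm f(u^\pm)>10D$, and put $l=\#u^++\#u^-$.

**Step 1: splitting at the maximum.** Define
$$\pi_k=\nu(f_{i,k}\ge-D\text{ for }0\le i\le k),\qquad \pi_k'=\nu(f_i\le D\text{ for }0\le i\le k),$$
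and let $\Pi_n=\sum_{k=0}^n\pi_k$ and $\Pi_n'=\sum_{k=0}^n\pi'_k$.

If $k$ maximizes $f_0,\dots,f_n$, then the letters before $k$ satisfy the first condition and those after $k$ satisfy the second. So (QI) gives $\sum_k\pi_k\pi'_{n-k}\ge1/K$.

Conversely, let $E_k$ be the event that the first $n+l$ letters consist of $k$ letters satisfying the first condition, then $u^+u^-$, then $n-k$ letters satisfying the second. Then $\nu(E_k)\ge c\pi_k\pi'_{n-k}$. On $E_k$, every maximizer of $f_0,\dots,f_{n+l}$ lies in $(k,k+l)$, so at most $l$ of these events occur together. Thus $\sum_k\pi_k\pi'_{n-k}\asymp1$. Summing this up to $n$ and up to $2n$ gives
$$\Pi_n\Pi_n'\asymp n.\tag{3}$$

Let $M_n=\max_{0\le k\le n}f_k$. We claim that
$$\mathbb EM_n\le C\Pi_n,\qquad \Pi_n\le C\,\mathbb EM_{n+l}.\tag{4}$$
If $k$ letters satisfying the first condition are followed by $u^+$, then $M_{k+l}-M_k\ge7D$. Summing over $k\le n$ proves the second inequality.

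For the first inequality, put
$$G(x)=\sum_{i\ge0}\nu(f_j\le D\text{ for }0\le j\le i,\ f_i\ge-x).$$
Suppose $M_{k+1}>M_k$. Let $h=|f(\alpha_{k+1})|$, and let $j$ maximize $f_0,\dots,f_k$. Then $f_{j,k}\ge-h-2D$ and $M_{k+1}-M_k\le h+D$. Applying (QI) at $j$ and $k$ and summing gives
$$\mathbb EM_n\le K^2\,\Pi_n\,\mathbb E\big[(|f_1|+D)\,G(|f_1|+2D)\big].$$
Since $|f_1|$ has an exponential moment, it suffices to show $G(x)\le C(1+x)$.

Put $S_i=f_{-i,0}$. By stationarity, $G(x)$ is at most the expected number of $i$ with $S_i\in[-x,D]$ and $S_i\le\min_{j\le i}S_j+2D$. For a fixed $y$, call such an $i$ a *visit* if $S_i\in[y,y+D]$. Given a visit at $i$, the letters just before $\alpha_{-i+1}$ spell $u^-$ with probability at least $c$. In that case $S_{i+\#u^-}\le y-8D$, and there is no visit from time $i+\#u^-$ on. So the expected number of visits is at most $l/c$. Covering $[-x,D]$ by intervals of length $D$ proves (4).

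Applying (4) to $-f$ and the reversed process gives the same inequalities for $\Pi'_n$ and $M_n'=\max_{k\le n}(-f_{-k,0})$.

**Step 2: moments.** We have $\mathbb Ef_n^+\le C\Pi_n$, $\mathbb Ef_n^-\le C\Pi_n'$ and $|\mathbb Ef_n|\le D$. By (3),
$$e_n:=\max_{k\le n}\mathbb E|f_k|\le C\sqrt n.$$
Let $M_n^*=\max_{k\le n}|f_k|$. Given that $|f_k|$ first exceeds $x$ at time $k\le n$, the event $|f_{k,n}|\le2e_n$ has probability at least $1/(2K)$. Hence
$$\nu(M^*_n>x)\le2K\,\nu(|f_n|+2e_n+D>x),$$
and so $\mathbb EM_n^*\le C(e_n+1)\le C\sqrt n$.

Also $\mathbb EM_n'\le2\mathbb EM_n^*+D$. Thus (3) and (4) give $e_n\ge c\sqrt n$ for large $n$. By (QI) and Jensen's inequality, $\mathbb E|f_n|\ge K^{-1}(\mathbb E|f_k|-D)-D$ for $k\le n$. Therefore, for large $n$,
$$\mathbb Ef_n^+\ge c\sqrt n,\qquad \operatorname{Var}f_n\ge cn.\tag{5}$$

Choose $\Gamma$ with $K\nu(M_n^*>\Gamma\sqrt n)\le\frac12$. Let $\tau_0=0$, and let $\tau_{i+1}$ be the first $j>\tau_i$ with $|f_{\tau_i,j}|>\Gamma\sqrt n$. The number $N$ of $i\geq1$ with $\tau_i\le n$ satisfies $\nu(N\ge j)\le2^{-j}$. With $h_i=|f(\alpha_i)|\mathbf 1_{|f(\alpha_i)|>\sqrt n}$, we have
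$$|f_n|\le(N+1)\big((\Gamma+1)\sqrt n+2D\big)+\sum_{i=1}^nh_i.$$
For small $c$, (QI) and the exponential moment give $\mathbb E[e^{ch_i}\mid\alpha_1,\dots,\alpha_{i-1}]\le1+C/n$. By Cauchy–Schwarz, there is $c_0>0$ with
$$\mathbb Ee^{c_0|f_n|/\sqrt n}\le C.\tag{6}$$

**Step 3: the pressure and uniformity.** For small $t>0$,
$$n\big(P(\theta+tv)-P(\theta)-tv\cdot m\big)=\log\mathbb Ee^{tf_n}+O(1).$$
For $n=\lfloor(c_0/t)^2\rfloor$, the right side is at most $C$ by (6). For $n=\lceil(\Gamma'/t)^2\rceil$ with $\Gamma'$ large, it is at least $1$ by (5). This proves claim 2 at $\theta$, in the direction $v$.

So the convex function $P$ is differentiable with gradient $m$, and hence is $C^1$. Because $m$ is continuous, the same words $u^\pm$ work in a neighbourhood of any $(\theta,v)$. Our constants depend only on $K$, $D$, an exponential moment of $|f_1|$, and the lengths and probabilities of $u^\pm$. By compactness they are uniform. Claims 1 and 2 follow.

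**Step 4: characteristic functions.** Let $\varphi_n(\xi)=\mathbb Ee^{i\xi\cdot F_n}$. For large $n$, the covariance of $F_n$ has eigenvalues $\asymp n$, and $\mathbb E|F_n|^3\le Cn^{3/2}$. By Taylor's formula there is $c_1>0$ such that, for large $n$,
$$|\varphi_n(\xi)|\le e^{-cn|\xi|^2}\qquad(n|\xi|^2\le c_1).\tag{7}$$
For small $\xi\ne0$, let $b=b(\xi)=\lfloor c_1/|\xi|^2\rfloor$, so that $|\varphi_b(\xi)|\le1-c$. If $n\ge b$ and $|z|=1$, then (QI) at time $b$ gives
$$1-\operatorname{Re}(z\varphi_n(\xi))\ge K^{-1}(1-|\varphi_b(\xi)|)-D|\xi|.$$
Hence, for some $\xi_0>0$,
$$|\varphi_n(\xi)|\le1-c\qquad(|\xi|\le\xi_0,\ n\ge b(\xi)).\tag{8}$$

We need more. For every $\varepsilon>0$ there are $M$ and $\xi_1>0$ such that
$$|\varphi_n(\xi)|\le\varepsilon\qquad(|\xi|\le\xi_1,\ n\ge Mb(\xi)).\tag{9}$$
To prove this, put $\zeta_j=\exp\big(i\xi\cdot(F_{n+(j-1)b,\,n+jb}-F_{(j-1)b,\,jb})\big)$. For $j<M$,
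$$e^{i\xi\cdot F_{jb,n+jb}}=e^{i\xi\cdot F_n}\zeta_1\cdots\zeta_j+O(MD|\xi|).$$
The left side has mean $\varphi_n(\xi)$. Averaging over $j$ and using (QI) at time $n$ gives
$$|\varphi_n(\xi)|\le Kx_M+2MD|\xi|,\qquad x_M=\frac{\mathbb E|B_M|}{M},\quad B_M=\sum_{j=0}^{M-1}\zeta_1\cdots\zeta_j.$$
In $x_M$, the two blocks defining $\zeta_j$ are taken from two independent copies of the process. The sequence $(\zeta_j)$ is then stationary, satisfies (QI) with constant $K^2$, and has $|\mathbb E\zeta_1|\le1-c$.

Write $B_{2M}=B_M+\zeta_1\cdots\zeta_MB_M'$, where $B'_M$ is a shifted copy of $B_M$. Neither $B_M$ nor $B'_M$ involves $\zeta_M$. For complex numbers $z,z'$ making an angle $\phi$,
$$|z|+|z'|-|z+z'|\ge\tfrac12(1-\cos\phi)\min\{|z|,|z'|\}.$$
Apply this inequality, use (QI) on both sides of $\zeta_M$, and integrate over $\zeta_M$ first. Since $\min\{|B_M|,|B'_M|\}\ge|B_M||B_M'|/M$, we get
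$$x_{2M}\le x_M-cx_M^2.$$
So $x_{2^j}\to0$ uniformly. Choosing $M$ and then $\xi_1$ proves (9).

**Step 5: the upper bound.** For $h\ge D$ and a random vector $Y$, let $q(Y)=\sup_y\mathbb P(|Y-y|\le h)$. We use Esseen's standard inequalities
$$q(Y)\le C_dh^d\int_{|\xi|\le1/h}|\varphi_Y|,\qquad h^d\int_{|\xi|\le1/h}|\varphi_Y|^2\le C_d\,q(Y).\tag{10}$$
The first follows by majorizing the indicator of a ball by a band-limited function. The second follows by applying Parseval's formula to $\mathbb Ee^{-|Y-Y'|^2/2h^2}$, where $Y'$ is an independent copy of $Y$.

Let $n\ge3$ and $k=\lfloor n/3\rfloor$. Split the first $n$ letters into three blocks of length $k$ and a remainder. By (QI) and (10),
$$q(F_n)\le Ch^d\int_{|\xi|\le1/h}|\varphi_k|^3,$$
with $C$ independent of $h\ge D$. Given $\varepsilon$, take $h=\max\{D,1/\xi_0,1/\xi_1\}$. Using (9) outside the ball $k|\xi|^2\le Mc_1$, and then (10), we get
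$$q(F_n)\le C_\varepsilon k^{-d/2}+C\varepsilon\,q(F_k),$$
with $C$ independent of $\varepsilon$. Fix $\varepsilon$ with $C\varepsilon5^{d/2}\le\frac12$. Since $n\le5k$, induction gives $q(F_n)\le Cn^{-d/2}$.

Now suppose $|y|\ge4(D+1)$ and $|F_n-y|\le1$. Then one half of the word has $|F|\ge|y|/4$. Use (QI), Chebyshev's inequality on that half, and the bound on $q$ for the other half. This proves claim 3.

**Step 6: the lower bound.** Keep this value of $h$. Take a nonzero Schwartz function $0\le\psi\le1$ whose Fourier transform is supported in $|\xi|\le1/h$. For large $A_1$, the function $\chi(x)=(1-|x|^2/A_1^2)\psi(x)$ has positive integral. It satisfies $\chi\le\mathbf 1_{|x|\le A_1}$, and its Fourier transform is supported in the same ball.

Let $N$ be a large integer, and write $n=Nk+j$ with $0\le j<N$. Let $Y$ be a sum of $N$ independent copies of $F_k$, and let $W$ be Gaussian with the same mean and covariance. We bound $\int_{|\xi|\le1/h}|\varphi_k^N-\varphi_W|$ for large $k$.

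* Where $k|\xi|^2\le c_1$, Taylor's formula and (7) bound the integrand by $CNk^{3/2}|\xi|^3e^{-cNk|\xi|^2}$. This contributes at most $CN^{-1/2}(Nk)^{-d/2}$.
* Elsewhere, (8), (10) and Step 5 bound the integral of $|\varphi_k|^N$ by $(1-c)^{N-2}\int|\varphi_k|^2\le Ce^{-cN}k^{-d/2}$. The Gaussian term satisfies a bound of the same form.

By Fourier inversion, $|\mathbb E\chi(Y-y)-\mathbb E\chi(W-y)|\le CN^{-1/2}(Nk)^{-d/2}$.

For $|y|\le\sqrt n$ and $k$ large in terms of $N$, the Gaussian density gives $\mathbb E\chi(W-y)\ge c(Nk)^{-d/2}$, with $c$ independent of $N$. Fixing $N$ large, we get $\mathbb P(|Y-y|\le A_1)\ge cn^{-d/2}$.

Finally apply (QI) $N$ times. The defects add at most $ND$, and the last $j$ letters contribute at most $C\sqrt N$ with probability at least $\frac12$. This proves claim 4. ∎

## 3. Cut times

From now until §6, $\mu$ is as in Theorem 1.

### 3.1 Cones

Choose independent loxodromics $a,b$ in the support of the same convolution power of $\mu$. Let $\xi^\pm=\lim a^{\pm n}o$. Sequences converging to distinct boundary points have bounded Gromov products, so $R_0=\sup_{i,j\ge0}(a^{-i}|a^j)$ is finite. Put
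$$R=R_0+2\delta,\qquad H=3R+3\delta+1.$$
Keeping these constants, replace $a,b$ by equal large powers, so that $|a|\ge H+2\delta+R_0$.

We now replace $\mu$ by a convolution power whose support contains $a$ and $b$. This preserves our hypotheses and the numbers $s_+,s_c$, and multiplies $\Lambda$ by a constant. We return to the original measure in §5.

Let $W^\pm(t)=\{g:(g|a^{\pm1})\ge t\}$ and $V^\pm=W^\pm(H+\delta)$. Write $y\to z$ if
$$(y|z)\ge|y|-R\quad\text{and}\quad|z|\ge|y|+\delta.$$
Let $U^\pm$ be the smallest set containing $W^\pm(H)$ and closed under $\to$. This is a variant of the chain-shadows of [G]. Note that $V^\pm\subset U^\pm$.

**Lemma 4.** *If $g\in U^-$ and $h\in U^+$, then $(g|h)\le R$. If $g\in U^+$ and $g^{-1}\in U^-$, then $gU^+\subset U^+$ and $g^{-1}U^-\subset U^-$.*

*Proof.* If $y_0\to\dots\to y_q$, then $(y_0|y_q)\ge|y_0|-R-\delta$. Indeed, by induction $(y_1|y_q)\ge|y_1|-R-\delta\ge|y_0|-R$, and hyperbolicity applies. It follows that $U^\pm\subset W^\pm(2R+\delta+1)$.

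For $g\in U^-$ and $h\in U^+$ we therefore have
$$R_0\ge(a^{-1}|a)\ge\min\{2R+\delta+1,(g|h)\}-2\delta.$$
This proves the first claim.

For the second, let $h\in U^+$. Then $(g|gh)=|g|-(g^{-1}|h)\ge|g|-R$ and $|gh|\ge|g|+|h|-2R\ge|g|+\delta$. So $g\to gh$. The other inclusion is symmetric. ∎

For $j\ge1$ we have $(a^j|a)\ge|a|-R_0\ge H+2\delta$, so $a^j\in V^+$. Since $(a^N|a^Ny)=|a^N|-(a^{-N}|y)$, for each $C$ and all large $N$,
$$(a^{-N}|y)\le C\ \Longrightarrow\ a^Ny\in V^+.\tag{11}$$
The same statements hold for $a^{-1}$ and $V^-$.

**Lemma 5.**

*(i) There is $C_0$ with the following property. For every $N$ and $y_*$ there is $e\in\{a,b\}$ such that $(a^{-N}|ey)\le C_0$, both for $y=y_*$ and for all $y$ with $(y|y_*)>C_0$. The same holds with $a^{-1},b^{-1}$ in place of $a,b$.*

*(ii) For each $\varepsilon>0$ there is $C_\varepsilon$ such that, if $q\geq1$ and $(y_{j-1}|y_j)\ge t+\varepsilon j$ for $1\le j\le q$, then $(y_0|y_q)\ge t-C_\varepsilon$.*

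*Proof.* (i) Put $z_e=e^{-1}a^{-N}$. Since $b^{-1}\xi^-\ne\xi^-$, we have $(z_a|z_b)\le R_1$ with $R_1$ independent of $N$. So some $e$ has $(z_e|y_*)\le R_1+\delta$. Then $(z_e|y)\le R_1+2\delta$ whenever $(y|y_*)>R_1+2\delta$. Finally, $(a^{-N}|ey)\le(z_e|y)+|e|$.

(ii) Let $k=\lceil\delta/\varepsilon\rceil$ and $C_\varepsilon=(k+1)\delta$. For $q\le k$, iterating hyperbolicity gives $(y_0|y_q)\ge t-k\delta$. For $q>k$, induction with $t+\delta$ in place of $t$ gives $(y_k|y_q)\ge t-k\delta$. Apply hyperbolicity once more. ∎

### 3.2 Factorization

Mark each step of the walk independently with probability $\frac12$. The marks serve only to ensure nondegeneracy in Lemma 6.

A *path* $\gamma$ is a finite sequence of steps $g_1,\dots,g_n\in\operatorname{supp}\mu$, each marked or unmarked. Put
$$p(\gamma)=\prod_i\tfrac12\mu(g_i),\qquad T(\gamma)=n,\qquad L(\gamma)=|w_n|,\qquad w_{i,j}=w_i^{-1}w_j.$$
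A time $k\in[0,n]$ is a *cut* if both of the following hold:

* $k=0$ or step $k$ is marked;
* $w_{k,j}\in U^+$ for all $j>k$, and $w_{k,j}\in U^-$ for all $j<k$.

The junction in a concatenation $\gamma'\gamma''$ is a cut exactly when it is a cut of both $\gamma'$ and $\gamma''$. In that case the cuts of $\gamma'\gamma''$ are precisely those of $\gamma'$ and those of $\gamma''$. To see this, let $k$ be the junction and let $i<k$ be a cut of $\gamma'$. Then $w_{i,j}=w_{i,k}w_{k,j}\in U^+$ for $j>k$, by Lemma 4. The other side is symmetric, and the converse is immediate.

Let $\mathcal A$ be the set of nonempty paths whose cuts are exactly their two endpoints. Then $\mathcal A^*$ is identified with the set of paths whose endpoints are cuts. Every path with a cut factors uniquely as
$$\gamma=\gamma_-\,u\,\gamma_+,\qquad u\in\mathcal A^*,\tag{12}$$
where the only cut of $\gamma_-$ is its end and the only cut of $\gamma_+$ is its start.

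By Lemma 4, $L$ is additive up to $2R$ at each cut. So $F=(T,L)$ is a quasimorphism on $\mathcal A^*$.

**Lemma 6.** *$F$ is nondegenerate.*

*Proof.* Suppose $v_1T+v_2L-t\#$ is bounded on $\mathcal A^*$, with $(v_1,v_2)\neq0$. The path $a^n$ has $\#=n$ if all its steps are marked, and $\#=1$ if only its last step is marked. So $t=0$. Hence $v_2\ne0$ and $L=\lambda T+O(1)$ on $\mathcal A^*$ for some $\lambda$. In particular $|a^N|=\lambda N+O(1)$.

Let $g$ be any product of $n$ steps. Two applications of Lemma 5(i) give, for each $N$, elements $e,e'\in\{a,b\}$ with
$$|a^Nege'a^N|=2|a^N|+|g|+O(1),$$
uniformly in $g$ and $N$. Fix a pair $(e,e')$ occurring for infinitely many $N$, and put $h=ege'$. Along these $N$, the product $(a^{-N}|ha^N)$ is bounded. So $h\xi^+\ne\xi^-$.

It follows that $(a^{-N}|y)$ is bounded as $N$ varies and $y$ runs over the partial products of the infinite path $e\,g\,e'aaa\cdots$. The symmetric statement holds for the reversed path. By (11), the fully marked path $a^Nege'a^N$ lies in $\mathcal A^*$ for large $N$.

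Therefore $|g|=\lambda n+O(1)$, uniformly in $g$ and $n$. Every product of $n$ steps then has stable translation length $\lambda n$. This contradicts non-arithmeticity. ∎

## 4. Paths without cuts are negligible

For fixed $s$, define the weight
$$\omega(\gamma)=\omega_s(\gamma)=p(\gamma)e^{sL(\gamma)-\Lambda(s)T(\gamma)}.$$
Then $\omega(T=n)=e^{o(n)}$. A set $\mathcal E$ of paths is *negligible* if $\omega(\mathcal E\cap\{T=n\})\le Ce^{-cn}$. Let $\mathcal N$ be the set of paths with no cut strictly between their endpoints.

**Proposition 7.** *$\mathcal N$ is negligible in each of the following cases:*

* *(A) $s=0$ or $0<s<s_+$;*
* *(B) $s_+=\infty$ and $s_c<s<0$.*

Fix such an $s$. We use two union bounds.

**Large steps.** For each $\eta>0$ there is $B$ such that the paths with more than $\eta T$ steps of length $>B$ are negligible. Indeed, their probability at time $n$ is at most $2^n\mathbb P(|g_1|>B)^{\eta n}$, whose rate of decay is arbitrarily large. This suffices for $s\le0$. For $s>0$, apply Hölder's inequality.

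**Long bad pieces.** Fix a negligible set $\mathcal B$ and constants $\eta,C_1>0$. For large $K$, the paths $\gamma$ admitting a subdivision $\gamma_1\cdots\gamma_q$ with the following properties are negligible:

* certain designated pieces lie in $\mathcal B$, each has duration at least $K$, and their total duration is at least $\eta T(\gamma)$;
* no two undesignated pieces are adjacent;
* $\omega(\gamma)\le C_1^q\prod_i\omega(\gamma_i)$.

To prove this, let $\omega(\mathcal B\cap\{T=j\})\le Ce^{-\kappa j}$, and use $\omega(T=j)\le C'e^{\kappa\eta j/2}$ for the undesignated pieces. A given pattern of subdivision of $[0,n]$ contributes at most $(C'')^qe^{-\kappa\eta n/2}$. Since $q\le2n/K+1$, the number of patterns and the factor $(C'')^q$ grow at exponential rates tending to $0$ as $K\to\infty$.

### 4.1 Most times are regular

Given $\varepsilon>0$, call a time $k$ *$K$-regular* if, for both signs and whenever the indices are defined,
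$$(w_{k,k\pm(j-1)}\,|\,w_{k,k\pm j})\ge\varepsilon j\qquad(j\ge K).\tag{13}$$
In case (B) we also require
$$(w_{k,0}|w_{k,j})\le K\qquad(j\ge k).\tag{14}$$
Regularity persists when $K$ increases. By Lemma 5(ii), it implies
$$(w_{k,k\pm K}\,|\,w_{k,k\pm j})\ge\varepsilon K-C_\varepsilon\qquad(j\ge K).\tag{15}$$

**Lemma 8.** *There is $\varepsilon>0$ such that, for each $\eta>0$ and all large $K$, the paths with more than $\eta T$ times that are not $K$-regular are negligible.*

*Proof. Case (A).* Fix $0<\varepsilon<\ell/2$. Let $\mathcal B$ consist of the paths, of any duration $j\ge1$, with $(w_{j-1}|w_j)<\varepsilon j$ or $(w_{j,1}|w_{j,0})<\varepsilon j$.

If $s=0$, then $\mathcal B$ is negligible by (G1), applied to $\mu$ and its reflection. If $s>0$, such a path has $L\le2\varepsilon j+\max\{|g_1|,|g_j|\}$. Since $\Lambda(s)\ge s\ell$, the set $\mathcal B$ is again negligible.

Each irregular time is an endpoint of a subpath in $\mathcal B$ of duration at least $K$. Take a minimal subfamily of these time intervals with the same union. It splits into two families of disjoint intervals. If there are more than $\eta n$ irregular times, one of the two families has total duration at least $\eta n/4$. Since $\omega$ is submultiplicative, the bound for long bad pieces applies.

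*Case (B).* Choose $s'<s$ with $\Lambda(s')<\Lambda(s)$. By (2),
$$\omega(T=j,\ L\le6\varepsilon j)\le e^{j(6\varepsilon(s-s')+\Lambda(s')-\Lambda(s))}.$$
Fix $\varepsilon$ so that this decays exponentially. Put $\beta_i=|g_i|\mathbf 1_{|g_i|>B_0}$. For $t>0$,
$$\omega\Big(T=j,\ \sum\beta_i\ge2\varepsilon j\Big)\le\big(e^{-\Lambda(s)-2\varepsilon t}\,\mathbb Ee^{t\beta_1}\big)^j.$$
Choose $t$ and then $B_0$ so that this also decays exponentially. Thus
$$\mathcal B=\{L\le6\varepsilon T\}\cup\Big\{\sum\beta_i\ge2\varepsilon T\Big\}$$
is negligible.

Let $\Phi(j)=|w_j|-2\varepsilon j-\sum_{i\le j}\beta_i$. Call $k$ a *record* if $\Phi(j)\ge\Phi(k)$ for all $j\ge k$. The final time is a record. If $k$ is a record and $j>k$, then
$$|w_j|-|g_j|\ge|w_k|+2\varepsilon(j-k)-B_0.$$
Now $(w_{j-1}|w_j)\ge|w_j|-|g_j|$ and $(w_{k,0}|w_{k,j})=|w_k|-(w_k|w_j)$. So Lemma 5(ii) and the triangle inequality give, respectively,
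$$(w_{k,0}|w_{k,j})\le C_2:=B_0+C_\varepsilon,\qquad (w_{k,j-1}|w_{k,j})\ge2\varepsilon(j-k)-B_0.\tag{16}$$

Let $k$ be $0$ or a record, and let $k'$ be the next record. Then $k'$ minimizes $\Phi$ on $[k+1,n]$, so $\Phi(k')\le\Phi(k+1)\le\Phi(k)+B_0$. By (16),
$$|w_{k,k'}|\le2\varepsilon(k'-k)+\sum_{k<i\le k'}\beta_i+B_0+2C_2.$$
Hence every sufficiently long gap between records lies in $\mathcal B$. By (16), cutting at records changes the weight by a bounded factor per cut.

The two union bounds now give $K'$, and then $B$, with the following property. Outside a negligible set, all but $\eta n/2$ times $k$ have a record $k'\in[k,k+K']$, and the steps between $k$ and $k'$ have length at most $B$.

Moving the base point from $w_{k'}o$ to $w_ko$ changes Gromov products by at most $K'B$. Also $|w_{k,j}|\le K'B$ for $k\le j\le k'$. So for large $K$, (16) gives (14) and the forward half of (13) at all these times. The backward half follows by applying the same argument to the reflected walk. ∎

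### 4.2 Proof of Proposition 7

Call $k\in[K,n-K]$ a *$K$-local cut* if step $k$ is marked and $w_{k,k\pm j}\in V^\pm$ for $1\le j\le K$. For large $K$, (15) shows that a $K$-regular $K$-local cut is a cut.

Let $\mathcal E$ be the set of paths with at most $\eta T$ $K$-local cuts. By Lemma 8, it suffices to find $\eta>0$ such that $\mathcal E$ is negligible for every large $K$.

**Creating one local cut.** Call $k\in[K_1,n-K_1]$ *tame* if it is $K_1$-regular and the $2K_1$ steps around it have length at most $B$. Fix $K_1$ and then $B$ so that $\varepsilon K_1-C_\varepsilon>C_0$ and, outside a negligible set, at least $n/2$ times are tame.

At a tame time $k$, apply Lemma 5(i) with $y_*=w_{k,k\pm K_1}$. By (15) its conclusion covers every $w_{k,j}$ with $|j-k|\ge K_1$. The other $w_{k,j}$ have length at most $K_1B$. So by (11) there is $N$, depending only on $K_1$ and $B$, and there are $e,e'\in\{a,b\}$, such that
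$$a^New_{k,j}\in V^+\quad(j\ge k),\qquad a^{-N}e'^{-1}w_{k,j}\in V^-\quad(j\le k).\tag{17}$$
At time $k$ we will insert the fully marked path $e'a^Na^Ne$.

**The cost of insertion.** Make such insertions in $\gamma$ at $q\geq1$ tame times that are at distance at least $K$ from each other and from the endpoints. Call the result $\gamma'$. By (17), the midpoint of each insertion is a $K$-local cut of $\gamma'$. We claim that, for large $K$,
$$\omega(\gamma')\ge c_2^q\,\omega(\gamma),\tag{18}$$
with $c_2>0$ independent of $K$ and $\eta$.

It suffices to show $s(L(\gamma')-L(\gamma))\ge-Cq$, which is trivial for $s=0$. Let $y_0,\dots,y_q$ be the products of the pieces into which the insertion times divide $\gamma$.

If $s<0$, then (14) gives $L(\gamma)\ge\sum|y_i|-2K_1q$, while $L(\gamma')\le\sum|y_i|+Cq$.

If $s>0$, let $x_0,\dots,x_q$ be the products of the pieces into which the midpoints divide $\gamma'$. By (17) and Lemma 4, $(x_{i-1}^{-1}|x_i)\le C$. By (13), $|x_i|\ge|y_i|-C\ge\varepsilon K-C$. For large $K$, (G2) gives
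$$L(\gamma')\ge\sum|y_i|-Cq\ge L(\gamma)-Cq.$$
This proves (18).

**Counting.** Put $\eta=c_2/16$ and fix a large $K$. Let $q=\lfloor\vartheta n\rfloor$, with $\vartheta>0$ so small that, for large $n$,
$$2K(q+1)\le n/4,\qquad q(2K+2N+2)\le\eta n.$$
Let $\mathcal E_n$ be the set of paths in $\mathcal E$ of duration $n$ with at least $n/2$ tame times. Each of them admits at least $(n/4)^q/q!$ choices of insertion times.

Each resulting path $\gamma'$ has at most $2\eta n$ $K$-local cuts, because a local cut whose window meets no insertion comes from one of $\gamma$. The path $\gamma'$ and its $q$ midpoints determine $\gamma$ and the insertion times. So $\gamma'$ arises in at most $(2\eta n)^q/q!$ ways. By (18),
$$\omega(\mathcal E_n)\le(8\eta/c_2)^q\,\omega\big(T=n+q(2N+2)\big)=2^{-q}e^{o(n)}.$$
Hence $\mathcal E$ is negligible. ∎

## 5. Proof of Theorem 1

At $s=0$, Proposition 7 gives $p(\mathcal N\cap\{T=n\})\le Ce^{-\kappa n}$. So $\mathcal N$ is also negligible for every $s<0$ with $\Lambda(s)>-\kappa$. Hence there is $s_-<0$ such that $\mathcal N$ is negligible for all $s\in J=(s_-,s_+)$. If $s_+=\infty$, case (B) allows $s_-=s_c$.

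Let $\Theta$ be the interior of the convex set
$$\Big\{\theta\in\mathbb R^2:\sum_{\gamma\in\mathcal N}p(\gamma)e^{\theta\cdot(T(\gamma),L(\gamma))}<\infty\Big\},$$
and put $\theta(s)=(-\Lambda(s),s)$. For each $s\in J$, this convex set contains a horizontal segment centred at $\theta(s)$. Since $J$ is open, $\theta(s)\in\Theta$. In particular, the bound $\omega_s(\mathcal N\cap\{T=n\})\le Ce^{-cn}$ is uniform on compact subsets of $J$.

Since $\mathcal A\subset\mathcal N$, Theorem 3 applies to $F=(T,L)$ on $\Theta$.

**Proof of (a).** The factors $\gamma_\pm$ in (12), and the paths with no cut, all lie in $\mathcal N$. So for $(-z,s)\in\Theta$, the series $\sum_nZ_n(s)e^{-zn}$ converges exactly when $\sum_kY_k(-z,s)$ does, that is, when $P(-z,s)<0$. The first series converges for $z>\Lambda(s)$ and diverges for $z<\Lambda(s)$. Therefore
$$P(\theta(s))=0\qquad(s\in J).$$

Write $\nabla P(\theta(s))=(\tau,\lambda)$. Then $\tau\ge1$, because $T\ge\#$. The convex function $\Lambda$ is locally Lipschitz, so Theorem 3(2), with $\eta=\theta(s+h)-\theta(s)$, gives
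$$\tau\big(\Lambda(s+h)-\Lambda(s)\big)-\lambda h\asymp h^2.$$
Hence $\Lambda'(s)=\lambda/\tau$, and $\Lambda(s+h)-\Lambda(s)-h\Lambda'(s)\asymp h^2$ locally uniformly.

Exchanging $s$ and $s+h$ and adding gives $\Lambda'(s+h)-\Lambda'(s)\asymp h$ for small $h>0$. The remaining assertions follow from Legendre duality and the fact that the left derivative of $\Lambda$ at $0$ is $\ell$.

**Proof of (b).** Let $s$ range over a compact subset of $J$, and put $r=\Lambda'(s)$. We show that, for large $n$,
$$\omega(T=n)\le C,\qquad \omega(T=n,\ |L-x|\le1)\le Cn^{-1/2}\quad\text{for all }x,\tag{19}$$
$$\omega(T=n,\ |L-x|\le A)\ge cn^{-1/2}\quad\text{for }|x-rn|\le c\sqrt n.\tag{20}$$

Since $P(\theta(s))=0$, we have $\omega\asymp\nu$ on each $\mathcal A^k$, uniformly in $k$. Durations increase strictly, so $\sum_k\nu(T(\alpha_1\cdots\alpha_k)=n)\le1$. By Theorem 3(3),
$$\sum_{k\ge1}\nu\big(|F_k-(n,x)|\le1\big)\le\sum_{k\ge1}\frac{C}{k+(n-k\tau)^2}\le\frac C{\sqrt n}.$$
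This proves (19) for paths in $\mathcal A^*$.

In (12), weights multiply up to a bounded factor and lengths add up to an error $4R$. Pairs $(\gamma_-,\gamma_+)$ of total duration $j$ have total weight at most $Ce^{-cj}$, and paths with no cut are negligible. Summing over $j$ proves (19).

For (20), apply Theorem 3(4) with $y=(n-A_0,x)$. If $c$ is small, it applies to every $k$ with $|k\tau-n|\le c\sqrt n$. There are $\asymp\sqrt n$ such $k$. They give disjoint sets of paths, each of weight at least a constant times $1/n$. So the paths with $n-2A_0\le T\le n$ and $|L-x|\le A_0$ have weight at least a constant times $n^{-1/2}$. One value of $T$ carries a fixed proportion of this weight. Appending boundedly many copies of a fixed step gives (20).

We now return from the convolution power to the original measure. Part (a) is unaffected. Appending a given bounded number of copies of a fixed step is injective, changes $L$ by a bounded amount, and changes $\omega$ by a bounded factor. So (19) and (20), known along the multiples of a fixed integer, hold for all large $n$ after adjusting the constants.

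Since $I(r)=sr-\Lambda(s)$, a path of duration $n$ satisfies
$$p(\gamma)=e^{-nI(r)}\,e^{s(rn-L(\gamma))}\,\omega(\gamma).$$
The first estimate in (b) follows at once from (19) and (20).

Let $r\le\ell$, so that $s=I'(r)\le0$. By (19),
$$\sum_{T=n,\ L\le rn}e^{-|s|(rn-L)}\omega\le C\min\Big\{1,\frac1{|s|\sqrt n}\Big\}.$$
For the matching lower bound, apply (20) to the disjoint windows centred at $rn-(3j+1)A$, for $0\le j\le c'\min\{\sqrt n,1/|s|\}$ with $c'$ small. The exponential factor is bounded below on these windows. The case $r\ge\ell$ is identical, with windows to the right of $rn$. ∎

## 6. Proof of Theorem 2

### Part (a)

Suppose first that $s_c=-\infty$ and $r<r_-$. Then $sr-\Lambda(s)\to\infty$ as $s\to-\infty$. By (2) and Markov's inequality, $\mathbb P(|w_n|\le rn)=0$.

Now suppose $s_c>-\infty$. The following argument uses no moment assumption. The function $\Lambda$ is constant on $(-\infty,s_c]$. Let $r_c$ be its right derivative at $s_c$; this equals $r_-$ when $s_+=\infty$. Then $I(r)=s_cr-\Lambda(s_c)$ on $[0,r_c]$. By Fubini's theorem and (2),
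$$\int_0^{r_c}n\,e^{nI(r)}\,\mathbb P(|w_n|\le rn)\,dr\le\frac{Z_n(s_c)e^{-n\Lambda(s_c)}}{|s_c|}\le\frac1{|s_c|}.$$
By Fatou's lemma, the integrand has finite lower limit for almost every $r\in(0,r_c)$. At such an $r$, (1) fails. ∎

### Part (b)

Let $\mu(a)=\frac12$ and $\mu(a^{-k}b)=c\,e^{-k}k^{-3}$ for $k\ge1$, with $c$ a normalizing constant. This measure has exponential tail. It is non-elementary and non-arithmetic, because $a^2$ and $b$ both lie in the support of $\mu^{*2}$.

Every sequence of steps splits uniquely into blocks $a^j\cdot(a^{-k}b)$, followed by a power of $a$. There is no cancellation between these pieces. Hence
$$\sum_nZ_n(s)(2x)^n=\sum_{i\ge0}\Psi(s,x)^i\sum_{j\ge0}(xe^s)^j,$$
where
$$\Psi(s,x)=2c\sum_{j\ge0,\,k\ge1}x^{j+1}e^{-k}k^{-3}e^{s(|j-k|+1)}.$$
The terms with $j=k$ show that $\Psi=\infty$ for $x>e$. The function $\Psi(s,e)$ increases continuously from $0$ to $\infty$ on $s\in(-\infty,-1)$. Let $s_*$ solve $\Psi(s_*,e)=1$.

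For $s\le s_*$, the radius of convergence in $x$ is $e$, so $\Lambda(s)=-\log(2e)$. For $s$ slightly larger than $s_*$, we have $\Lambda(s)=-\log(2x(s))$, where $x(s)<e$ solves $\Psi(s,x(s))=1$.

Because $\sum k^{-2}<\infty$, both partial derivatives of $\Psi$ are continuous, finite and positive near $(s_*,e)$ in the region $x\le e$. Thus $s_c=s_*$ and $r_c>0$. The argument of part (a) finishes the proof. ∎

### Part (c)

**Realizing quasimorphisms as distances.** The real quasimorphisms on $\{a,b\}^*$ that vanish on the empty word form a Banach space with norm
$$\|f\|=|f(a)|+|f(b)|+\sup_{u,u'}|f(uu')-f(u)-f(u')|.$$
We have $|f(u)|\le\|f\|\,\#u$. Let $f_0$ be the homomorphism with $f_0(a)=1$ and $f_0(b)=2$. Let $\mathcal U$ be the open ball of radius $\frac1{10}$ about $f_0$. Every $f\in\mathcal U$ is nondegenerate, since $f(a^n)\le1.1n$ and $f(b^n)\ge1.9n$.

Fix $f\in\mathcal U$. Split a reduced word $g\in F_2$ into maximal positive subwords $u$ and maximal negative subwords $u^{-1}$. Let $|g|$ be the sum of $f(u)+\frac1{10}$ over these subwords. Then $|g|=|g^{-1}|\ge1$ for $g\ne1$. For a reduced concatenation $gh$,
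$$|g|+|h|-\tfrac15\le|gh|\le|g|+|h|.$$
So $|\cdot|$ is monotone under taking subwords, and it satisfies the triangle inequality. Moreover $(g|h)=|g\wedge h|+O(1)$, where $g\wedge h$ is the longest common prefix.

Hence $|g^{-1}h|$ is a left-invariant hyperbolic metric on $F_2$, bi-Lipschitz to the word metric. To obtain a geodesic space, pass to the injective hull. The injective hull of a hyperbolic space is geodesic and hyperbolic, contains the space isometrically, and carries an extension of any isometric action [L].

The measure $\mu=\frac12(\delta_a+\delta_b)$ is non-elementary and non-arithmetic for this action. Its function $\Lambda=\Lambda_f$ is the pressure of Theorem 3 for $F=f$ and $p\equiv\frac12$. Write $\nu^f_s$ for the corresponding stationary measure.

**A Baire argument.** Fix a compact interval $J_0\not\ni0$ with midpoint $s_0$, an exponent $\alpha\in(0,1)$ and a bound $N$. Let $\mathcal E$ be the set of $f\in\mathcal U$ for which $\Lambda_f(s)/s$ has $C^{2,\alpha}(J_0)$-norm at most $N$. Since $|\Lambda_f(s)-\Lambda_{f'}(s)|\le|s|\|f-f'\|$, the Arzelà–Ascoli theorem shows that $\mathcal E$ is closed in $\mathcal U$. We show that it has empty interior.

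Suppose $f$ is an interior point. Let $E_k$ be the set of words $u$ of length $k$ with $f(u)\ge k\Lambda_f'(s_0)$. Let $h_k(w)$ be $1/k$ times the number of occurrences in $w$ of words from $E_k$. Then $\|h_k\|\le1$ for $k\ge2$. So for some $\varepsilon>0$, all the functions $f^{(k)}=f+\varepsilon h_k$ lie in $\mathcal E$. Define
$$\psi_k(x)=\frac{k}{\varepsilon s}\big(\Lambda_{f^{(k)}}(s)-\Lambda_f(s)\big),\qquad s=s_0+\frac x{\sqrt k}\in J_0.$$

By Theorem 3(1),
$$\Lambda_{f^{(k)}}(s)-\Lambda_f(s)=\lim_n\tfrac1n\log\mathbb E_{\nu^f_s}e^{s\varepsilon h_k(\alpha_1\cdots\alpha_n)}.$$
Apply Jensen's inequality to this identity, and to the one with $f$ and $f^{(k)}$ exchanged. It follows that $\psi_k(x)$ lies between $\nu_s^f(E_k)$ and $\nu_s^{f^{(k)}}(E_k)$. In particular $0\le\psi_k\le1$.

On words of length $k$ we have $|f^{(k)}-f|\le\varepsilon/k$. By Step 0 of §2, the two measures are therefore comparable on such words, uniformly in $k$. Also $k|\Lambda_f'(s)-\Lambda_f'(s_0)|\ge c|x|\sqrt k$. Chebyshev's inequality under $\nu_s^f$ now gives a constant $x_0$ such that, for all large $k$,
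$$\psi_k(-x_0)\le\tfrac14,\qquad\psi_k(x_0)\ge\tfrac34.$$

On the other hand, $f,f^{(k)}\in\mathcal E$. So $\psi_k''$ is uniformly bounded and has $\alpha$-Hölder seminorm $O(k^{-\alpha/2})$. A subsequence of $\psi_k$ therefore converges locally uniformly on $\mathbb R$ to a polynomial of degree at most two. This polynomial is bounded and nonconstant, which is impossible.

Now let $J_0,\alpha,N$ range over rational data. By Baire's theorem, some $f\in\mathcal U$ has $\Lambda_f$ not $C^{2,\alpha}$ on any interval, for any $\alpha>0$. By Theorem 1(a), $I'$ and $\Lambda_f'$ are inverse locally bi-Lipschitz maps. So the same holds for $I$. ∎
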